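\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{crlr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ad}{\operatorname{ad}}

\title{The nilpotency class of the weak commutativity Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi(\g)$ be the weak commutativity construction of a Lie algebra $\g$ over a field of characteristic other than $2$. De Mendon\c{c}a proved that if $\g$ is nilpotent of class $c$, then the class of $\chi(\g)$ is at most $c+2$, and at most $c+1$ for odd $c$. We give an explicit model of $\chi(\g)$ for every $\g$ and use it to find the exact class. If $\g$ is graded and generated in degree one, the class is $c+2$ precisely when $c$ is even and the exterior square of the module $\g'/\g''$ is non-zero in degree $c+2$. We compute the class and the dimension of $\chi(\g)$ for all free nilpotent $\g$ of finite rank, and we characterize the finitely generated $\g$ for which the abelian ideal $R(\g)$ is finite-dimensional. In characteristic $2$ we show that, for nilpotent $\g$, the Lie algebra $\chi(\g)$ is nilpotent if and only if $\g$ is generated by two elements.
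\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Lie algebra over a field $K$, and let $x\mapsto x^\psi$ be an isomorphism onto a second copy $\g^\psi$. We are concerned with the Lie algebra
\[\chi(\g)=\langle \g,\g^\psi \mid [x,x^\psi]=0 \text{ for all } x\in\g\rangle,\]
which de Mendon\c{c}a \cite{Men1} modelled on Sidki's weak commutativity group \cite{Sid}. Related constructions for Lie algebras are treated in \cite{KM}. Except in Theorem \ref{Tchar2} and Section \ref{Schar2}, we assume that $\operatorname{char}K\neq2$.

Four ideals govern the structure of $\chi(\g)$. The kernel of the map $\chi(\g)\to\g$ that identifies the two copies is $L=L(\g)$, and the kernel of the natural map $\chi(\g)\to\g\oplus\g^\psi$ is $D=D(\g)$. The other two are
\[W=W(\g)=L\cap D,\qquad R=R(\g)=[\g,[L,\g^\psi]].\]
By \cite{Men1}, the ideal $W$ is abelian and $W/R\simeq H_2(\g;K)$. The quotient $\chi(\g)/W$ is an explicit subalgebra of $\g\oplus\g\oplus\g$, so the unknown part of $\chi(\g)$ is $R$.

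Suppose that $\g$ is nilpotent of class $c$. The main theorem of \cite{Men2} bounds the class of $\chi(\g)$ by the least even integer greater than $c$. That article also obtains the bound $c+1$ for $2$-generated $\g$, and describes $\chi(\g)$ for free nilpotent $\g$ of class $2$ or $3$. For a $d$-generated nilpotent group, Gupta, Rocco and Sidki \cite{GRS} had found the bound $\max\{c+2,d\}$; see \cite{SRO} for a version with several copies of the group.

Here we replace the bound of \cite{Men2} by the exact value. This rests on a description of $D$ and $R$ that holds for all Lie algebras. Let $P\subseteq\Lambda^3\g$ be the span of the elements
\[[x,y]\wedge z\wedge w+[z,w]\wedge x\wedge y,\]
and put $Q=Q(\g)=\Lambda^3\g/P$. Let $N=N(\g)\subseteq\Lambda^2\g$ be the image of $P$ under the Chevalley--Eilenberg differential. It is the span of the elements
\begin{multline}\label{nu}
\nu(x,y,z,w)=[[x,y],z]\wedge w-[[x,y],w]\wedge z\\
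+[[z,w],x]\wedge y-[[z,w],y]\wedge x.
\end{multline}
Let $S$ be the symmetric algebra of $V=\g/\g'$, with augmentation ideal $\m$. The adjoint action makes $\g'/\g''$ an $S$-module, and we set
\[A=A(\g)=\Lambda^2_S(\g'/\g'').\]

\begin{theorem}\label{Tstr}
Let $\g$ be any Lie algebra.
\begin{enumerate}
\item The map $x\wedge y\mapsto[x,y^\psi]$ induces an isomorphism $\Lambda^2\g/N\simeq D$.
\item There are natural exact sequences of $S$-modules
\[0\to A\to Q\to\Lambda^3V\to0,\qquad H_3(\g;K)\to Q\to R\to0.\]
\end{enumerate}
\end{theorem}

The proof also gives all brackets of $\chi(\g)=\g\oplus\g^\psi\oplus D$. We regard $A$ as a submodule of $Q$, write $H\subseteq Q$ for the image of $H_3(\g;K)$, and write $\gamma_k=\gamma_k(\g)$ for the terms of the lower central series. Our main result is the following.

\begin{theorem}\label{Tclass}
Let $\g$ be nilpotent of class $c\geq2$.
\begin{enumerate}
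\item The nilpotency class of $\chi(\g)$ is
\[\begin{cases}
c+2&\text{if }\gamma_c\wedge\gamma_2\not\subseteq N,\\
c&\text{if }\gamma_c\wedge\g+\gamma_{c-1}\wedge\gamma_2\subseteq N,\\
c+1&\text{otherwise.}
\end{cases}\]
\item We have $\gamma_{c+2}(\chi(\g))\simeq\m^{c-2}A/(H\cap\m^{c-2}A)$, and this is zero if $c$ is odd.
\item Suppose that $\g$ has an automorphism of order $2$ that induces $-1$ on $V$. If $c$ is even, then
\[\gamma_{c+2}(\chi(\g))\simeq\m^{c-2}A.\]
If $c$ is odd, then $\chi(\g)$ has class $c+1$ when $\m^{c-3}A\neq0$ or $\g$ has a central extension of class $c+1$, and it has class $c$ otherwise.
\end{enumerate}
\end{theorem}

Part (3) applies to every graded $\g=\bigoplus_{k\geq1}\g_k$ that is generated by $\g_1$. Its hypothesis cannot be removed (Section \ref{Ssmall}). With no such hypothesis, we still obtain the bound $c+1$ far beyond the $2$-generated case.

\begin{crlr}\label{Cthin}
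Let $\g$ be nilpotent of class $c\geq2$. If
\[\dim(\gamma_j+\g'')/(\gamma_{j+1}+\g'')\leq1\]
for some $j$ with $2\leq j\leq c$, then $\chi(\g)$ has class at most $c+1$. This is so whenever $\dim\g/\g''\leq2c$. On the other hand, for each even $c$ there is a metabelian $\g$ of class $c$ and dimension $2c+1$ such that $\chi(\g)$ has class $c+2$.
\end{crlr}

Let $\mf{n}_{m,c}$ be the free nilpotent Lie algebra of rank $m$ and class $c$. The next corollary covers the classes $c\geq4$, which were left open in \cite{Men2}.

\begin{crlr}\label{Cfree}
Let $m,c\geq2$, and let $e$ be the least even integer greater than $c$. The class of $\chi(\mf{n}_{m,c})$ is $c+1$ if $m=2$, and it is $e$ if $m\geq3$. Moreover,
\begin{align*}
\dim R(\mf{n}_{m,c})&=\sum_{k=3}^{e}\binom{k-1}{2}\binom{m+k-3}{k},\\
\dim\chi(\mf{n}_{m,c})&=2\dim\mf{n}_{m,c}+\dim\mf{n}_{m,c+1}-m+\dim R(\mf{n}_{m,c}).
\end{align*}
\end{crlr}

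Thus the equality $\dim R(\mf{n}_{m,2})=\dim R(\mf{n}_{m,3})$, noticed in \cite{Men2}, persists for each pair of classes $2r$, $2r+1$.

Theorem \ref{Tstr} also tells us when $R$ and $W$ are finite-dimensional. It was known that they are if $\g$ is of type $FP_2$ and $\dim\g'/\g''<\infty$ \cite{Men1}, and that they are not if $\g$ is free of rank at least $3$ \cite{Men2}. For a finitely generated group $G$, Bridson and Kochloukova \cite[Theorem C]{BK} showed that $W(G)$ is an extension of a nilpotent module by a subquotient of a module of coinvariants of $G'/G''\otimes G'/G''$. Theorem \ref{Tstr}(2) is a more precise counterpart of this for Lie algebras. Let $\overline K$ be an algebraic closure of $K$, and let $\overline K_\lambda$ be the $\g$-module defined by a homomorphism $\lambda:\g\to\overline K$.

\begin{theorem}\label{Tfin}
For a finitely generated Lie algebra $\g$ the following are equivalent:
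\begin{enumerate}
\item $R(\g)$ is finite-dimensional;
\item $A(\g)$ is finite-dimensional;
\item $\dim_{\overline K}H^1(\g;\overline K_\lambda)\geq2$ for only finitely many $\lambda$.
\end{enumerate}
The ideal $W(\g)$ is finite-dimensional if and only if these conditions hold and $H_2(\g;K)$ is finite-dimensional.
\end{theorem}

Lastly, we decide when $\chi$ preserves nilpotency in the characteristic excluded from \cite{Men1,Men2}.

\begin{theorem}\label{Tchar2}
Suppose that $\operatorname{char}K=2$ and that $\g$ is nilpotent of class $c\geq1$. If $\dim\g/\g'\leq2$, then $\chi(\g)$ is nilpotent of class at most $c+1$. If $\dim\g/\g'\geq3$, then $\chi(\g)$ contains a non-abelian free Lie algebra.
\end{theorem}

\section{Preliminaries}

Exterior powers without a subscript are taken over $K$. The functor $\chi$ takes surjections to surjections, and so do $D$ and $R$.

\subsection{Homology of Lie algebras}
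The homology $H_*(\g;K)$ is that of the complex $\Lambda^*\g$ with differential
\[\partial(x_1\wedge\dots\wedge x_n)=\sum_{i<j}(-1)^{i+j+1}[x_i,x_j]\wedge x_1\wedge\dots\widehat{x_i}\dots\widehat{x_j}\dots\wedge x_n.\]
With these signs, $\partial(x\wedge y)=[x,y]$ and
\[\partial(x\wedge y\wedge z)=[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y.\]
We write $x*\omega$ for the adjoint action of $x\in\g$ on $\omega\in\Lambda^n\g$. It commutes with $\partial$ and satisfies Cartan's formula
\begin{equation}\label{cartan}
x*\omega=\partial(x\wedge\omega)+x\wedge\partial\omega.
\end{equation}
The central extensions of $\g$ by a vector space $Z$ are the spaces $\g\oplus Z$ with bracket $[(x,s),(y,t)]=([x,y],f(x\wedge y))$, where $f:\Lambda^2\g\to Z$ is linear and vanishes on $\partial\Lambda^3\g$. A reference for this material is \cite[Chapter 7]{Wei}.

The subspace $P$ is spanned by the elements $\partial\eta\wedge\omega+\partial\omega\wedge\eta$ with $\eta,\omega\in\Lambda^2\g$. Hence $P$ and $N=\partial P$ are invariant under $*$. Grouping the six terms of $\partial(x\wedge y\wedge z\wedge w)$ in pairs shows that
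\begin{equation}\label{BinP}
\partial\Lambda^4\g\subseteq P.
\end{equation}

\subsection{The module $\g'/\g''$}
Put $B=\g'/\g''$. This is the infinitesimal Alexander invariant of \cite{PS}. The image $\bar x\in V$ of $x\in\g$ acts on $B$ by $\ad x$, and the image of $\gamma_k$ in $B$ is $\m^{k-2}B$ for $k\geq2$. For $a,b\in\g'$ we denote by $\langle a,b\rangle\in A$ the exterior product of their images in $B$. Thus
\[\langle[x,a],b\rangle=\langle a,[x,b]\rangle=\bar x\langle a,b\rangle,\]
and $\m^{k-2}A$ is spanned by the $\langle a,b\rangle$ with $a\in\g'$ and $b\in\gamma_k$.

\section{Presentations for \texorpdfstring{$D(\g)$ and $R(\g)$}{D(g) and R(g)}}

Write $\{x,y\}=[x,y^\psi]\in\chi(\g)$. The defining relations say that this bilinear map is alternating. In particular $\{x,y\}=[x^\psi,y]$.

\begin{lemma}\label{Lact}
For $x,y,z\in\g$ we have
\[[x,\{y,z\}]=[x^\psi,\{y,z\}]=\tfrac12\big(\{[x,y],z\}+\{y,[x,z]\}+\{x,[y,z]\}\big).\]
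\end{lemma}

\begin{proof}
The Jacobi identity gives $\{[x,y],z\}=[x,\{y,z\}]+[y,\{z,x\}]$. Add to this the same identity for $(z,x,y)$ and subtract the one for $(y,z,x)$. The result is the formula for $[x,\{y,z\}]$. The automorphism of $\chi(\g)$ that exchanges $\g$ and $\g^\psi$ fixes each $\{u,v\}$, which gives the other formula.
\end{proof}

The span of the elements $\{x,y\}$ is therefore an ideal, and so it equals $D$. Guided by the lemma, for $x\in\g$ and $\omega\in\Lambda^2\g$ we define
\begin{equation}\label{dot}
x\cdot\omega=\tfrac12(x*\omega+x\wedge\partial\omega)=x\wedge\partial\omega+\tfrac12\partial(x\wedge\omega).
\end{equation}
The second expression shows that
\begin{equation}\label{dotid}
\partial(x\cdot\omega)=[x,\partial\omega],\qquad x\cdot(y\wedge z)+y\cdot(z\wedge x)=[x,y]\wedge z.
\end{equation}
The operation \eqref{dot} fails to be an action, and $N$ measures the failure.

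\begin{lemma}\label{Lcurv}
For $x,y\in\g$ and $\omega\in\Lambda^2\g$ we have
\[x\cdot(y\cdot\omega)-y\cdot(x\cdot\omega)-[x,y]\cdot\omega=-\tfrac14\partial\big([x,y]\wedge\omega+\partial\omega\wedge x\wedge y\big).\]
\end{lemma}

\begin{proof}
Put $F_x\omega=x*\omega$, $G_x\omega=x\wedge\partial\omega$, $z=[x,y]$ and $u=\partial\omega$. We have $[F_x,F_y]=F_z$. Since $*$ commutes with $\partial$, we also have $[F_x,G_y]=[G_x,F_y]=G_z$. Furthermore,
\[[G_x,G_y]\omega=x\wedge[y,u]-y\wedge[x,u]=G_z\omega-\partial(x\wedge y\wedge u).\]
Four times the left-hand side of the statement is thus
\[(F_z+3G_z)\omega-\partial(x\wedge y\wedge u)-2(F_z+G_z)\omega=-(F_z-G_z)\omega-\partial(x\wedge y\wedge u).\]
By \eqref{cartan}, $(F_z-G_z)\omega=\partial(z\wedge\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tstr}(1)]
By Lemma \ref{Lact}, the surjection $\Lambda^2\g\to D$ carries the operation \eqref{dot} to the adjoint action. By Lemma \ref{Lcurv} it vanishes on $N$. To see that the induced map on $E=\Lambda^2\g/N$ is injective, we construct a Lie algebra on $E\oplus\g\oplus\g^\psi$.

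As $N$ is invariant under $*$ and $\partial N=0$, both \eqref{dot} and $\partial$ are defined on $E$. By Lemma \ref{Lcurv}, $E$ is a $\g$-module. Put $[\eta,\omega]=\partial\eta\cdot\omega$ for $\eta,\omega\in E$. This bracket is skew-symmetric, because in $\Lambda^2\g$ we have
\[\partial\eta\cdot\omega+\partial\omega\cdot\eta=\tfrac12\partial(\partial\eta\wedge\omega+\partial\omega\wedge\eta)\in N.\]
Each $x\in\g$ acts as a derivation, since by \eqref{dotid}
\[x\cdot(\partial\eta\cdot\omega)=\partial(x\cdot\eta)\cdot\omega+\partial\eta\cdot(x\cdot\omega).\]
For $x\in\partial E$ this is the Jacobi identity. So $E$ is a Lie algebra, and we may form $E\rtimes\g$.

For $y\in\g$ define a linear map $\delta_y:E\rtimes\g\to E$ by $\delta_y\omega=y\cdot\omega$ and $\delta_yx=y\wedge x$. It is a derivation on $E$, and
\begin{align*}
\delta_y[x,\omega]&=[y,x]\cdot\omega+x\cdot(y\cdot\omega)=[\delta_yx,\omega]+[x,\delta_y\omega],\\
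\delta_y[x,z]&=[z,x]\wedge y=z\cdot(x\wedge y)+x\cdot(y\wedge z)=[\delta_yx,z]+[x,\delta_yz].
\end{align*}
Hence it is a derivation of $E\rtimes\g$. The equality $[\delta_y,\delta_z]=\delta_{[y,z]}$ holds on $E$, and it holds on $\g$ because
\[[\delta_y,\delta_z]x=y\cdot(z\wedge x)+z\cdot(x\wedge y)=[y,z]\wedge x.\]
We thus obtain a Lie algebra $(E\rtimes\g)\rtimes\g^\psi$, with $y^\psi$ acting by $\delta_y$. In it $[x,y^\psi]=x\wedge y$, and in particular $[x,x^\psi]=0$. The resulting homomorphism from $\chi(\g)$ sends $\{x,y\}$ to $x\wedge y$, so it restricts to an inverse of $E\to D$.
\end{proof}

\begin{rem}
The bracket on $E$ is built in the same way as that of the non-abelian exterior square $\Lambda^2\g/\partial\Lambda^3\g$, for which see \cite{Ell}. The relations $\partial\eta*\omega+\partial\omega*\eta$, which span $N$, are those that occur in the universal imbedding of a Lie triple system \cite{Smi}. Their relevance here is suggested by the identity of \cite[Lemma 3.1]{Men2}.
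\end{rem}

From now on we identify $D$ with $\Lambda^2\g/N$.

\begin{lemma}\label{LR}
We have $W=\ker(\partial:D\to\g)$ and $R=\partial\Lambda^3\g/N$. For $x\in\g$ and $\omega\in W$ we have $[x,\omega]=[x^\psi,\omega]=\frac12x*\omega$.
\end{lemma}

\begin{proof}
An element $x+y^\psi+\omega$, with $\omega\in D$, lies in $L$ if and only if $x+y+\partial\omega=0$. This gives the description of $W$, and the last assertion follows from \eqref{dot}. In particular $\partial\Lambda^3\g/N$ is an ideal. We also see that $L$ is spanned by the elements $y-y^\psi$ and $\partial\omega-\omega$. Now \eqref{dot} gives
\[[x,[y-y^\psi,z^\psi]]=\tfrac12\partial(x\wedge y\wedge z),\qquad[\partial\omega-\omega,z^\psi]=\tfrac12\partial(z\wedge\omega),\]
and the description of $R$ follows.
\end{proof}

We turn to $Q$. Let $(x,y,z)$ be the class of $x\wedge y\wedge z$, so that the defining relations are
\begin{equation}\label{Qrel}
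([x,y],z,w)=-(x,y,[z,w]).
\end{equation}

\begin{lemma}\label{LQ}
The rule $\bar xq=\frac12x*q$ makes $Q$ an $S$-module, and
\[([x,y],z,w)=\bar x(y,z,w)-\bar y(x,z,w).\]
\end{lemma}

\begin{proof}
If $a=[u,v]$, two applications of \eqref{Qrel} give
\[([a,x],y,z)=-(a,x,[y,z])=(u,v,[x,[y,z]]).\]
Summing over the cyclic permutations of $x,y,z$, we get $a*(x,y,z)=0$. Thus $\g'$ acts trivially, which proves the first assertion. Next, \eqref{Qrel} gives
\[(y,[x,z],w)=(x,z,[y,w]),\qquad(y,z,[x,w])=(x,[y,z],w).\]
Therefore $x*(y,z,w)-y*(x,z,w)=2([x,y],z,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tstr}(2)]
The kernel of $\Lambda^3\g\to\Lambda^3V$ is $Y=\g\wedge\g\wedge\g'$, and it contains $P$. We show that
\begin{equation}\label{kappa}
\langle[x,y],b\rangle\longmapsto(x,y,b)\qquad(x,y\in\g,\ b\in\g')
\end{equation}
is an isomorphism of $S$-modules $A\to Y/P$.

Let $a=\partial\eta$ and $b=\partial\omega$ be elements of $\g'$. Then $\eta\wedge b\equiv-\omega\wedge a$ modulo $P$. So the class $\kappa(a,b)$ of $\eta\wedge b$ depends only on $a$ and $b$, and $\kappa$ is skew-symmetric. Since $\bar b=0$, Lemma \ref{LQ} gives $\kappa(a,[u,b])=\bar u\kappa(a,b)$ for all $u\in\g$. Hence $\kappa$ induces an alternating $S$-bilinear map on $B$, and \eqref{kappa} is well defined and $S$-linear.

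For the inverse, note that the kernel of the product map $\Lambda^2\g\otimes\g'\to Y$ is spanned by the elements $(x\wedge b)\otimes b$ with $b\in\g'$, as one sees by choosing a complement of $\g'$ in $\g$. Since $\langle[x,b],b\rangle=\bar x\langle b,b\rangle=0$, there is a linear map $Y\to A$ with $x\wedge y\wedge b\mapsto\langle[x,y],b\rangle$. It vanishes on $P$ by skew-symmetry, and it inverts \eqref{kappa}.

By Lemma \ref{LR}, $\partial$ induces a surjection $Q\to R$, under which multiplication by $\bar x$ becomes $\ad x$. Since $N=\partial P$, its kernel is the image in $Q$ of the space of $3$-cycles. By \eqref{BinP} the map from $3$-cycles to $Q$ factors through $H_3(\g;K)$, on which $\g$ acts trivially by \eqref{cartan}.
\end{proof}

We identify $A$ with its image under \eqref{kappa}, and keep the name $\partial$ for the map $Q\to R$.

\section{Nilpotent Lie algebras}

We begin with the lower central series of $\chi(\g)$, for arbitrary $\g$. For $k\geq2$ put
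\[D_k=\sum_{i+j=k}\{\gamma_i,\gamma_j\}\qquad(i,j\geq1).\]

\begin{lemma}\label{Llcs}
For $k\geq2$ we have $\gamma_k(\chi(\g))=\gamma_k\oplus\gamma_k^\psi\oplus D_k$. For $k\geq3$ we have
\[D_k=\{\gamma_{k-1},\g\}+\{\gamma_{k-2},\gamma_2\},\]
and the second summand can be omitted if $k$ is odd.
\end{lemma}

\begin{proof}
The space $X_k=\gamma_k\oplus\gamma_k^\psi\oplus D_k$ is contained in $\gamma_k(\chi(\g))$. By Lemma \ref{Lact}, bracketing with the generating subspace $\g+\g^\psi$ maps $\chi(\g)$ into $X_2$ and $X_k$ into $X_{k+1}$. This proves the first assertion.

Let $i+j=k$ with $j\geq3$. Take $x\in\gamma_{j-2}$, $y,z\in\g$ and $w\in\gamma_i$ in \eqref{nu}. The images in $D$ of the first terms span $\{\gamma_i,\gamma_j\}$. The second and third terms map into $\{\gamma_{k-1},\g\}$, and the fourth maps into $\{\gamma_{i+2},\gamma_{j-2}\}$. So, modulo $\{\gamma_{k-1},\g\}$, we can lower $j$ in steps of $2$ until it is $1$ or $2$. If $k$ is odd, skew-symmetry lets us start with $j$ odd.
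\end{proof}

\begin{proof}[Proof of Theorem \ref{Tclass}(1) and (2)]
By Lemma \ref{Llcs} we have $\gamma_c(\chi(\g))\neq0$, $\gamma_{c+3}(\chi(\g))=0$ and
\[\gamma_{c+1}(\chi(\g))=\{\gamma_c,\g\}+\{\gamma_{c-1},\gamma_2\},\qquad\gamma_{c+2}(\chi(\g))=\{\gamma_c,\gamma_2\}.\]
With Theorem \ref{Tstr}(1), this gives (1). If $c$ is odd, the lemma gives $\gamma_{c+2}(\chi(\g))=\{\gamma_{c+1},\g\}=0$, which is the bound of \cite{Men2}.

The module $\m^{c-2}A$ is spanned by the elements $\langle[x,y],b\rangle=(x,y,b)$ with $b\in\gamma_c$. Such a $b$ is central in $\g$, so $\partial(x,y,b)=\{[x,y],b\}$. Thus $\partial$ maps $\m^{c-2}A$ onto $\gamma_{c+2}(\chi(\g))$, and (2) follows from Theorem \ref{Tstr}(2).
\end{proof}

\begin{lemma}\label{Lcent}
Let $\g$ be nilpotent of class $c$. Then $\g$ has a central extension of class $c+1$ if and only if $\gamma_{c+1}(\chi(\g))\not\subseteq R$.
\end{lemma}

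\begin{proof}
Central extensions $\widehat\g$ are given by linear maps $f$ on $\Lambda^2\g/\partial\Lambda^3\g=D/R$. For $i+j=c+1$ we have $[\gamma_i(\widehat\g),\gamma_j(\widehat\g)]=f(\gamma_i\wedge\gamma_j)$. Hence $\gamma_{c+1}(\widehat\g)=f((D_{c+1}+R)/R)$, and this is non-zero for some $f$ exactly when $D_{c+1}\not\subseteq R$.
\end{proof}

To prove part (3) we must control $H$. Let $\sigma$ be an automorphism of $\g$ with $\sigma^2=1$ that induces $-1$ on $V$. It acts $K$-linearly on $\Lambda^*\g$, $\chi(\g)$, $Q$ and $A$, and we indicate its eigenspaces by the subscripts $+$ and $-$. Note that $\g_+\subseteq\g'$. Also $Q_+=A_+$, since $\sigma$ acts as $-1$ on $\Lambda^3V$. The next proposition does not require nilpotency.

\begin{prop}\label{Ptau}
The formula $\tau\{x,y\}=\langle x_+,y_+\rangle$ defines a linear map $\tau:D\to A$. The map $\partial:A_+\to R_+$ is an isomorphism, and its inverse is the restriction of $\tau$.
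\end{prop}

\begin{proof}
Define $\tau$ on $\Lambda^2\g$ by the same formula. We check that it kills $\nu=\nu(x,y,z,w)$ when the four arguments are eigenvectors of $\sigma$. If an odd number of them lie in $\g_-$, or if all four do, then each term of \eqref{nu} has a factor in $\g_-$, and $\tau\nu=0$. If $x,y\in\g_+$ or $z,w\in\g_+$, then the left factor of each term lies in $\g''$, and again $\tau\nu=0$. Since $\nu$ is skew-symmetric in $x,y$ and in $z,w$, the only remaining case is $x,z\in\g_-$ and $y,w\in\g_+$. Here
\[\tau\nu=\langle[[x,y],z],w\rangle+\langle[[z,w],x],y\rangle=-\bar x\bar z\big(\langle y,w\rangle+\langle w,y\rangle\big)=0.\]
So $\tau$ is defined on $D$.

The space $Q_+$ is spanned by the $(x,y,b)$ with $b\in\g_+$ and with $x,y$ both in $\g_-$ or both in $\g_+$. In the first case $\tau\partial(x,y,b)=\langle[x,y],b\rangle$, since the other two terms of $\partial(x\wedge y\wedge b)$ have factors in $\g_-$. In the second case the same equality holds, with both sides zero, because all brackets that occur lie in $\g''$. Thus $\tau\partial$ is the identity on $Q_+=A_+$. Finally, $\partial:Q\to R$ is surjective and commutes with $\sigma$, so $\partial Q_+=R_+$.
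\end{proof}

\begin{proof}[Proof of Theorem \ref{Tclass}(3)]
As $\g=\g_-+\g'$, the quotient $\m^kA/\m^{k+1}A$ is spanned by the images of the elements
\begin{equation}\label{gens}
\bar x_1\cdots\bar x_k\langle[x,y],[z,w]\rangle
\end{equation}
with all letters in $\g_-$. These elements lie in $A_+$ if $k$ is even. Moreover $\m^{c-1}A=0$. So for even $c$ we have $\m^{c-2}A\subseteq A_+$. By Proposition \ref{Ptau}, the surjection $\partial:\m^{c-2}A\to\gamma_{c+2}(\chi(\g))$ is then injective.

Let $c$ be odd, so that the class of $\chi(\g)$ is $c$ or $c+1$. If $\g$ has a central extension of class $c+1$, the class is $c+1$ by Lemma \ref{Lcent}. If $\m^{c-3}A\neq0$, then $\m^{c-3}A\neq\m^{c-2}A$, so some element \eqref{gens} with $k=c-3$ is non-zero. Its image under $\partial$ is non-zero by Proposition \ref{Ptau}. This image lies in $\gamma_{c+1}(\chi(\g))$, because $\partial A\subseteq D_4$ and $\partial$ is $S$-linear. Again the class is $c+1$.

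Suppose that neither condition holds. Then $D_{c+1}\subseteq R$ by Lemma \ref{Lcent}. Since $\sigma$ induces $-1$ on the abelianization of $\chi(\g)$, it acts as $(-1)^{c+1}=1$ on $\gamma_{c+1}(\chi(\g))/\gamma_{c+2}(\chi(\g))=D_{c+1}$. So $D_{c+1}\subseteq R_+$, where $\tau$ is injective. But
\[\tau D_{c+1}\subseteq\langle\gamma_c,\g'\rangle+\langle\gamma_{c-1},\g'\rangle=\m^{c-3}A=0.\]
Hence $D_{c+1}=0$ and the class is $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cthin}]
The hypothesis says that $\dim\m^{j-2}B/\m^{j-1}B\leq1$. Let $a,b\in B$, and let $s,t\in S$ be homogeneous of degrees $j-2$ and $c-j$. After exchanging $a$ and $b$ if necessary, we have $s(a-\mu b)\in\m^{j-1}B$ for some $\mu\in K$. Then $st(a-\mu b)\in\m^{c-1}B=0$, and so
\[st(a\wedge b)=\big(st(a-\mu b)\big)\wedge b=0.\]
Thus $\m^{c-2}A=0$, and Theorem \ref{Tclass}(2) applies.

If the hypothesis fails for every $j$, then $\dim\gamma_2/\gamma_3\geq2$. Hence $\dim V\geq3$ and $\dim\g/\g''\geq3+2(c-1)=2c+1$. The algebras $\mf{h}_c$ of the next section prove the last assertion.
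\end{proof}

\section{Examples}

\subsection{Lie algebras of small dimension or class}\label{Ssmall}
A Lie algebra of class $2$ can be graded so that it is generated in degree one. Then $N$ is concentrated in degree $4$, and $A=\Lambda^2\g'$. So $\chi(\g)$ has class $4$ if $\dim\g'\geq2$, and class $3$ if $\dim\g'=1$.

For $c\geq2$ let $M_c=(K[t]/(t^c))^2$, regarded as an abelian Lie algebra, and let $\mf{h}_c=M_c\rtimes Kx$, where $x$ acts as $t$. This is a graded metabelian Lie algebra of class $c$ and dimension $2c+1$, generated in degree one. The ring $S$ acts on $B=tM_c$ through its quotient $K[t]/(t^{c-1})$, over which $B$ is free of rank $2$. Hence $A\simeq K[t]/(t^{c-1})$ and $\m^{c-2}A\neq0$. For even $c$, the class of $\chi(\mf{h}_c)$ is therefore $c+2$.

Now let $\g=M_4\rtimes(Kx\oplus Ky)$, where $[x,y]=0$ and $x,y$ act as $t,t^2$. It has class $4$, and as before $A\simeq K[t]/(t^3)$, so $\m^2A\neq0$. However, for $a,b\in M_4$ we have
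\[\nu(x,a,y,tb)=-t^3a\wedge tb-t^4b\wedge a=-t^3a\wedge tb.\]
Thus $\gamma_4\wedge\gamma_2\subseteq N$ and $\gamma_6(\chi(\g))=0$. So Theorem \ref{Tclass}(3) fails without the automorphism. Since the associated graded algebra of $\g$ is $\mf{h}_4\oplus K$, we also see that the class of $\chi(\g)$ is not determined by the associated graded algebra.

The value $c$ occurs too. Let $\g$ be the filiform algebra of class $5$ with basis $e_1,\dots,e_6$ and non-zero brackets
\[[e_1,e_i]=e_{i+1}\quad(i=2,3,4),\qquad[e_2,e_5]=[e_4,e_3]=e_6.\]
The module $B$ is cyclic, so $A=0$. Moreover,
\[\partial(e_1\wedge e_2\wedge e_5-e_1\wedge e_3\wedge e_4)=2e_6\wedge e_1,\qquad\partial(e_2\wedge e_3\wedge e_4)=-e_6\wedge e_2.\]
In any central extension, a lift of $e_6$ thus commutes with lifts of the generators $e_1,e_2$, and so the extension has class $5$. By Theorem \ref{Tclass}(3), $\chi(\g)$ has class $5$.

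\subsection{Free Lie algebras}
Let $\mf{f}$ be the free Lie algebra on a vector space $V$ of dimension $m\geq2$, with its usual grading. Let $C_n=S\otimes\Lambda^nV$ be the Koszul complex. Its differential $\iota$ is the $S$-linear antiderivation with $\iota(1\otimes v)=v$.

\begin{prop}\label{Pfree}
There is an isomorphism of graded $S$-modules $R(\mf{f})\simeq C_3/\iota C_4$. For $k\geq3$, the component of degree $k$ has dimension $\binom{k-1}{2}\binom{m+k-3}{k}$.
\end{prop}

\begin{proof}
As $H_3(\mf{f};K)=0$, we have $R(\mf{f})\simeq Q(\mf{f})$. We use the abelianized Fox derivative. This is the linear map $d:\mf{f}\to C_1$ with
\[dv=1\otimes v\quad(v\in V),\qquad d[x,y]=\bar x\,dy-\bar y\,dx,\]
obtained as the first component of the homomorphism $\mf{f}\to C_1\rtimes V$ with $v\mapsto(1\otimes v,v)$. By induction on the degree, $\iota(dx)=\bar x$. Hence $d[x,y]=\iota(dx\wedge dy)$, and
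\begin{equation}\label{kos}
d[x,y]\wedge dz\wedge dw+dx\wedge dy\wedge d[z,w]=\iota(dx\wedge dy\wedge dz\wedge dw).
\end{equation}
So $(x,y,z)\mapsto dx\wedge dy\wedge dz$ defines a map $\Phi:Q\to C_3/\iota C_4$. It is $S$-linear, because expanding $u*(x\wedge y\wedge z)$ and applying $d$ to each factor gives
\[2\bar u\,dx\wedge dy\wedge dz+\iota(du\wedge dx\wedge dy\wedge dz).\]

Conversely, consider the $S$-linear map $C_3\to Q$ with $1\otimes u\wedge v\wedge w\mapsto(u,v,w)$. By Lemma \ref{LQ} and induction on the degree, it sends $dx\wedge dy\wedge dz$ to $(x,y,z)$ for all $x,y,z\in\mf{f}$. It vanishes on $\iota C_4$ by \eqref{kos} and \eqref{Qrel}, and so it induces a left inverse of $\Phi$. The image of $\Phi$ contains the generators of $C_3/\iota C_4$, so $\Phi$ is an isomorphism.

The Koszul complex is exact in positive degrees. The dimension of $C_3/\iota C_4$ in degree $k$ is therefore
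\[\binom m2\binom{m+k-3}{k-2}-m\binom{m+k-2}{k-1}+\binom{m+k-1}{k},\]
which simplifies to the stated expression.
\end{proof}

\subsection{Free nilpotent Lie algebras}

\begin{proof}[Proof of Corollary \ref{Cfree}]
Put $\mf{n}=\mf{n}_{m,c}=\mf{f}/\gamma_{c+1}(\mf{f})$. By Theorem \ref{Tclass}, $\chi(\mf{n})$ vanishes in degrees greater than $e$. We claim that the surjection $R(\mf{f})\to R(\mf{n})$ is bijective in degrees at most $e$.

In degrees at most $c+1$ the map $\Lambda^2\mf{f}\to\Lambda^2\mf{n}$ is bijective, and it takes $N(\mf{f})$ onto $N(\mf{n})$. So $D(\mf{f})\to D(\mf{n})$ is bijective in these degrees. This leaves the degree $c+2$ when $c$ is even. By Proposition \ref{Ptau}, in this degree our map is identified with $A(\mf{f})\to A(\mf{n})$. The kernel of the latter is $\langle\mf{f}',\gamma_{c+1}(\mf{f})\rangle$, which lies in degrees at least $c+3$. The claim follows.

Proposition \ref{Pfree} now gives $\dim R(\mf{n})$. By Lemma \ref{LR} and Hopf's formula,
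\[\dim D(\mf{n})/R(\mf{n})=\dim\mf{n}'+\dim H_2(\mf{n};K)=\dim\mf{n}_{m,c+1}-m,\]
which gives $\dim\chi(\mf{n})$. If $m\geq3$, then $R(\mf{n})$ is non-zero in degree $e$, so the class is $e$. If $m=2$, the class is $c+1$ by Lemma \ref{Lcent} and Corollary \ref{Cthin}.
\end{proof}

\section{The ideal \texorpdfstring{$R$}{R}}

\begin{proof}[Proof of Theorem \ref{Tfin}]
Here $S$ is a polynomial ring in finitely many variables, and $B$ is generated as a module by the brackets of pairs of generators of $\g$. So $A$ and $Q$ are noetherian. The submodule $H\subseteq Q$ is annihilated by $\m$, and hence is finite-dimensional. As $\Lambda^3V$ is finite-dimensional too, Theorem \ref{Tstr}(2) shows that (1) and (2) are equivalent.

A finitely generated $S$-module is finite-dimensional if and only if its support is finite. Thus (2) holds if and only if
\[A\otimes_S\overline K_\lambda\simeq\Lambda^2_{\overline K}(B\otimes_S\overline K_\lambda)\]
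is non-zero for only finitely many linear maps $\lambda:V\to\overline K$. For $\lambda\neq0$ the cohomology of the abelian Lie algebra $V$ with coefficients in $\overline K_\lambda$ vanishes. The five-term exact sequence of $\g'\rightarrowtail\g\twoheadrightarrow V$ then gives
\[H^1(\g;\overline K_\lambda)\simeq\operatorname{Hom}_S(B,\overline K_\lambda),\]
which is dual to $B\otimes_S\overline K_\lambda$. So (2) and (3) are equivalent. The assertion about $W$ follows from $W/R\simeq H_2(\g;K)$.
\end{proof}

\begin{crlr}
If $\g$ has a finite presentation with $n$ generators and $r\leq n-3$ relators, then $R(\g)$ is infinite-dimensional.
\end{crlr}

\begin{proof}
For each $\lambda$, the $1$-cocycles $\g\to\overline K_\lambda$ are the solutions of $r$ linear equations in $n$ unknowns, and the coboundaries form a space of dimension at most $1$. So $\dim H^1(\g;\overline K_\lambda)\geq2$. There are infinitely many $\lambda$, since $V\neq0$.
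\end{proof}

By \cite{Men1}, $R(\g)=0$ if $\g$ is abelian or $2$-generated. Among nilpotent Lie algebras there are no other cases.

\begin{prop}
If $\g$ is nilpotent, non-abelian and not generated by two elements, then $R(\g)\neq0$.
\end{prop}

\begin{proof}
Passing to $\g/\gamma_3$, we may assume that $\g=V\oplus\g'$ is graded of class $2$, with $\dim V\geq3$. Choose linearly independent $x,y,z\in V$ with $[x,y]\neq0$. Then $\partial(x\wedge y\wedge z)$ is a non-zero element of degree $3$, whereas $N$ is concentrated in degree $4$. Now apply Lemma \ref{LR}.
\end{proof}

\section{Characteristic 2}\label{Schar2}

Let $\operatorname{char}K=2$. The identity $[x,y^\psi]=[x^\psi,y]$ still holds in $\chi(\g)$. A nilpotent Lie algebra with $\dim\g/\g'\leq2$ is $2$-generated, so Theorem \ref{Tchar2} follows from the two propositions below.

The construction in the first proof is modelled on the homotopy Lie algebra of the ring defined by the maximal minors of a generic $2\times3$ matrix. That ring is Golod, so its homotopy Lie algebra is free in degrees at least $2$ (see \cite{Lof}). We verify directly all that we need.

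\begin{prop}
If $\dim\g/\g'\geq3$, then $\chi(\g)$ contains a free Lie algebra of rank $3$.
\end{prop}

\begin{proof}
Free subalgebras lift along surjections, so we may assume that $\g$ is abelian with basis $x_1,x_2,x_3$. Let $\mf{f}$ be free on $u_1,u_2,u_3,v_0,v_1$, and put $p_i=[u_j,u_k]$ for $\{i,j,k\}=\{1,2,3\}$. For $s\in\{0,1\}$ define a derivation $d_{i,s}$ of $\mf{f}$ by
\[d_{i,s}u_l=\delta_{il}v_s,\qquad d_{i,s}v_s=0,\qquad d_{i,s}v_{1-s}=p_i.\]
Then $d_{i,s}p_i=0$, and $d_{i,s}p_j=[u_k,v_s]$ for $\{i,j,k\}=\{1,2,3\}$.

The commutator $[d_{i,s},d_{j,s}]$ kills each $u_l$ and $v_s$. It sends $v_{1-s}$ to $d_{i,s}p_j+d_{j,s}p_i=0$. So it is zero. The commutator $[d_{i,0},d_{j,1}]$ is given by
\[u_l\mapsto\delta_{jl}p_i+\delta_{il}p_j,\qquad v_0\mapsto d_{i,0}p_j,\qquad v_1\mapsto d_{j,1}p_i.\]
It is thus zero if $i=j$, and it equals $\ad u_k$ if $\{i,j,k\}=\{1,2,3\}$. In particular it is symmetric in $i$ and $j$, and so
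\[\Big[\sum_i\lambda_id_{i,0},\sum_j\lambda_jd_{j,1}\Big]=0\]
for all $\lambda_i\in K$. Consequently $x_i\mapsto d_{i,0}$, $x_i^\psi\mapsto d_{i,1}$ defines a homomorphism $\chi(\g)\to\operatorname{Der}(\mf{f})$. Its image contains $\ad u_1$, $\ad u_2$ and $\ad u_3$. These freely generate a free Lie algebra, because $\mf{f}$ has trivial center.
\end{proof}

\begin{prop}
If $\g$ is generated by $x,y$ and is nilpotent of class $c\geq1$, then $\gamma_{c+2}(\chi(\g))=0$.
\end{prop}

\begin{proof}
Put $z=[x,y]$ and $p=[x,y^\psi]=[x^\psi,y]$, and define
\begin{align*}
U_1&=Kx^\psi+Ky^\psi,&t_1&=z+p,\\
U_2&=K(x+x^\psi)+K(y+y^\psi),&t_2&=p,\\
U_3&=Kx+Ky,&t_3&=z^\psi+p.
\end{align*}
Any two of the $U_i$ have the same sum $U$, which generates $\chi(\g)$. The space $[U,U]$ is spanned by the $t_i$, and $[U_i,U_j]\subseteq Kt_k$ for $\{i,j,k\}=\{1,2,3\}$.

Since $x$ and $x^\psi$ commute, we have
\[[x,p]=[x^\psi,z]=[x,z^\psi]=[x^\psi,p],\]
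and the same holds with $y$ in place of $x$. This says that $[U_i,t_i]=0$ for all $i$. In particular $[z,t_3]=[z^\psi,t_1]=0$. As $[z,z^\psi]=0$, the elements $z$, $z^\psi$ and $p$ commute with each other, and hence so do the $t_i$.

Let $I_i^0=Kt_i$ and $I_i^{n+1}=[U,I_i^n]$. We show by induction on $n$ that $[U_i,I_i^n]=0$. Assume this up to $n$, and let $\{i,j,k\}=\{1,2,3\}$. Then
\begin{equation}\label{Irec}
I_i^{r+1}=[U_j,I_i^r]=[U_k,I_i^r]
\end{equation}
for $r\leq n$. So $I_i^n$ lies in the subalgebra generated by $U_j$ and $t_i$, which commutes with $t_j$. Therefore
\[[U_i,I_i^{n+1}]=[U_i,[U_k,I_i^n]]\subseteq[t_j,I_i^n]+[U_k,[U_i,I_i^n]]=0.\]
This completes the induction, and \eqref{Irec} holds for all $r$.

Let $T$ be a product of $c-1$ operators $\ad u$ with $u\in U_3$. Then $Tz=0$, so $Tt_1=Tt_2$. This element commutes with $U_1+U_2=U$. By \eqref{Irec} such elements span both $I_1^{c-1}$ and $I_2^{c-1}$, whence $I_1^c=I_2^c=0$. Exchanging $\g$ and $\g^\psi$ gives $I_3^c=0$. Every right-normed bracket of $c+2$ elements of $U$ lies in $I_1^c+I_2^c+I_3^c$, and so it vanishes.
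\end{proof}

\end{document}
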